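\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\lact}{\rightharpoonup}
\newcommand{\ract}{\leftharpoonup}
\allowdisplaybreaks

\begin{document}
\title{Hopf braces, matched pairs and quantum doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

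\begin{abstract}
A structure theorem is proven for Hopf braces with bijective antipodes, over any field and without cocommutativity. Every such Hopf brace determines a matched pair of Hopf algebras, and a morphism to their double cross product. The Hopf kernel of this morphism is commutative, and its image is an extension of a cocommutative Hopf brace by a generalised quantum double. This classifies the finite-dimensional Hopf braces with trivial socle, and shows that a finite-dimensional simple Hopf brace is either cocommutative or a generalised quantum double.

Every Yetter--Drinfeld brace on a Hopf algebra with bijective antipode is likewise an extension of a cocommutative Hopf brace by a transmuted coquasitriangular Hopf algebra. Examples are given on the Taft algebras and their doubles, on $\mathrm{SL}_q(2)$, and on twisted function algebras.
\end{abstract}
\maketitle
\tableofcontents

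\section{Introduction}\noindent
Set-theoretic solutions to the Yang--Baxter equation are governed by an algebraic structure that has three equivalent descriptions: bijective 1-cocycles, matched pairs of actions on a group \cite{ESS,LYZ}, and skew braces \cite{GV,Rump}. Angiono, Galindo and Vendramin \cite{AGV} introduced Hopf braces, and carried this equivalence over to cocommutative Hopf algebras.

Beyond the cocommutative case, the theory splits in two. One may keep the definition of a Hopf brace, and give up the matched pair. Or one may keep the matched pair, and with it the braiding operator \cite{GGV}: this leads to the Yetter--Drinfeld braces of Ferri and Sciandra \cite{FS}, whose two basic sources are cocommutative Hopf braces and coquasitriangular Hopf algebras. Both notions now have several equivalent formulations; see e.g.\@ \cite{GR,Let,Li}. Concerning the objects themselves, there are constructions, such as those of Agore \cite{Agore}, and classifications on individual Hopf algebras \cite{FS,Li,XL}. The question addressed in this paper is what an arbitrary Hopf brace, or Yetter--Drinfeld brace, looks like.

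Our main result, in {\S}\,\ref{sec:braces}, concerns Hopf braces. The multiplicative Hopf algebra of a Hopf brace $H$ acts on the additive one in two natural ways, and we observe that the brace axiom forces these actions to cocommute. Dividing $H$ by the two kernels yields Hopf algebras $K$ and $L$, and these \emph{always} form a matched pair. Thus the matched pair of \cite{AGV} survives without cocommutativity, on two quotients of $H$. The double cross product $K\bowtie L$ is itself a Hopf brace, and there is a canonical morphism $\Phi\colon H\to K\bowtie L$. Theorem \ref{thm:main} states that the Hopf kernel of $\Phi$ is the socle of $H$, which is a commutative Hopf algebra, and that there is an exact sequence of Hopf braces
\[K_\ad\bowtie_\Rr L_\ad\longrightarrow \Phi(H)\longrightarrow Q,\]
where the first term is the generalised quantum double of a skew pairing $\Rr$, and $Q$ is cocommutative. This extension carries no further data, since $\Phi(H)$ is recovered from the matched pair and $Q$. We deduce a classification of the finite-dimensional Hopf braces with trivial socle (Theorem \ref{thm:classification}). We also deduce that a finite-dimensional complex simple Hopf brace is a linearised simple skew brace, or a generalised quantum double (Corollary \ref{cor:simple}).

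The tool that produces $\Rr$ is prepared in {\S}\,\ref{sec:matched}. It is a Hopf-theoretic counterpart of results on exact factorisations of fusion categories. Müller, Peña Pollastri and Plavnik \cite{MPP} showed that such a factorisation passes to universal grading groups and to adjoint subcategories. Etingof, Nikshych and Ostrik \cite{ENO} showed that it is a Deligne product when both grading groups are trivial. We need a version without semisimplicity, where the universal grading is replaced by the Hopf cocentre studied by Chirvasitu and Kasprzak \cite{CK}, and we prove it directly.

In {\S}\,\ref{sec:YD}, the same tool shows that every Yetter--Drinfeld brace is an extension of the two basic kinds of examples in \cite{FS}. In particular, on a Hopf algebra with trivial cocentre, braiding operators are the same as coquasitriangular structures. Finally, {\S}\,\ref{sec:examples} collects examples. Two extension problems are not solved here: the reconstruction of a Hopf brace from $\Phi(H)$ and a nontrivial socle, and the reconstruction of a Yetter--Drinfeld brace from its two layers.

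\medskip
\noindent\textbf{Notations and conventions.} We work over an arbitrary field $\Bbbk$. \emph{All Hopf algebras have bijective antipode}, and Hopf subalgebras are stable under the antipode and its inverse; in finite dimension this is automatic. We write $\Delta(a)=a_1\ot a_2$, we denote the flip by $\tau$ and convolution by $*$, and we put $C^+=C\cap\ker\epsilon$.

Let $\pi\colon H\to H'$ be a morphism of Hopf algebras. If its right coinvariants $\{a\mid a_1\ot\pi(a_2)=a\ot1\}$ coincide with its left coinvariants, they form a normal Hopf subalgebra $N$, called the \emph{Hopf kernel} of $\pi$. The sequence $N\to H\to H'$ is \emph{exact} if moreover $\pi$ is onto and $\ker\pi=N^+H$. If $H$ is finite-dimensional and $\pi$ is onto with Hopf kernel $N$, then the sequence is exact and $\dim H=\dim N\dim H'$ (see \cite{Schneider}).

\section{Preliminaries}\label{sec:prelim}\noindent
In this section, we fix our conventions on matched pairs and Hopf braces, and we establish the properties of the cocentre that will be needed later.

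\subsection{Matched pairs} A \emph{matched pair} $(K,L)$ consists of two Hopf algebras, a left action $\lact\colon L\ot K\to K$ and a right action $\ract\colon L\ot K\to L$, which are morphisms of coalgebras and satisfy
\begin{align}
\label{mp1}\tag{\textsc{mp.1}}& l\lact 1=\epsilon(l)1;\\
\label{mp2}\tag{\textsc{mp.2}}& 1\ract k=\epsilon(k)1;\\
\label{mp3}\tag{\textsc{mp.3}}& l\lact kk'=(l_1\lact k_1)\big((l_2\ract k_2)\lact k'\big);\\
\label{mp4}\tag{\textsc{mp.4}}& ll'\ract k=\big(l\ract(l'_1\lact k_1)\big)(l'_2\ract k_2);\\
\label{mp5}\tag{\textsc{mp.5}}& (l_1\ract k_1)\ot(l_2\lact k_2)=(l_2\ract k_2)\ot(l_1\lact k_1).
\end{align}
The \emph{double cross product} $K\bowtie L$ is the Hopf algebra on the coalgebra $K\ot L$ that contains $K$ and $L$ as Hopf subalgebras, with $kl=k\ot l$ and
\[lk=\sigma(l\ot k):=(l_1\lact k_1)\ot(l_2\ract k_2);\]
see \cite[{\S}\,7.2]{Majid}. Its antipode $kl\mapsto S(l)S(k)$ has inverse $kl\mapsto S^{-1}(l)S^{-1}(k)$. Consequently, $\sigma\colon L\ot K\to K\ot L$ is an isomorphism of coalgebras.

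A \emph{skew pairing} is a bilinear form $\Rr\colon L\times K\to\Bbbk$ such that $\Rr(1,-)=\epsilon$, $\Rr(-,1)=\epsilon$, and
\[\Rr(ll',k)=\Rr(l,k_1)\Rr(l',k_2),\qquad \Rr(l,kk')=\Rr(l_1,k')\Rr(l_2,k).\]
It has convolution inverse $\Rr^{-1}(l,k)=\Rr(S(l),k)$, and it is invariant under $S\ot S$. It defines a matched pair by
\begin{align}
\label{Rleft} l\lact k&=\Rr^{-1}\big(l,k_1S(k_3)\big)\,k_2,\\
\label{Rright} l\ract k&=l_2\,\Rr\big(S(l_1)l_3,k\big),
\end{align}
for which $\sigma(l\ot k)=\Rr^{-1}(l_1,k_1)\,k_2\ot l_2\,\Rr(l_3,k_3)$. The resulting Hopf algebra $K\bowtie_\Rr L$ is the \emph{generalised quantum double} \cite[Example 7.2.7]{Majid}.

\begin{remark}\label{rem:generators}
Two algebra maps out of a Hopf algebra that agree on a subcoalgebra $C$ also agree on $S^{\pm1}(C)$, by the uniqueness of convolution inverses. Hence they agree on the Hopf subalgebra generated by $C$. Applying this to one variable at a time, we see that a skew pairing is determined by its values on a pair of generating subcoalgebras.
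\end{remark}

\subsection{Hopf braces} A \emph{Hopf brace} \cite{AGV} is a coalgebra $H$ with two Hopf algebra structures $H^\cdot=(H,\cdot,S)$ and $H^\bullet=(H,\bullet,T)$, such that
\begin{equation}\label{hbc}\tag{\textsc{hbc}}
a\bullet(bc)=(a_1\bullet b)S(a_2)(a_3\bullet c).
\end{equation}
The product $\cdot$ is written as juxtaposition. The Hopf brace is \emph{trivial} if $a\bullet b=ab$, and \emph{almost trivial} if $a\bullet b=ba$. Morphisms, Hopf subbraces and exact sequences are understood with respect to both structures.

For every matched pair, $E=K\bowtie L$ is a Hopf brace with $(kl)\bullet x:=kxl$, so that $E^\bullet=K\ot L^\op$. Indeed, \eqref{hbc} reads $kxyl=(k_1xl_1)S(l_2)S(k_2)(k_3yl_3)$. We always regard $K\bowtie L$ as a Hopf brace in this way. The construction is due to Smoktunowicz and Vendramin \cite{SV} for groups, and to Agore \cite{Agore} for cocommutative $L$.

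\subsection{The cocentre} Two linear maps $f,g$ defined on a coalgebra $C$ \emph{cocommute}, in symbols $f\perp g$, if $f(c_1)\ot g(c_2)=f(c_2)\ot g(c_1)$ for all $c$. This relation is symmetric. It is preserved when either map is followed by a linear map, and when both are preceded by the same morphism of coalgebras. If $f$ takes values in an algebra $R$, then $f\perp g$ means that $f$ commutes in $\Hom(C,R)$ with $\xi g$ for every functional $\xi$. Therefore, \emph{the maps $C\to R$ that cocommute with $g$ are closed under convolution products and inverses}.

Let $K$ be a Hopf algebra. For $f\in K^*$ and $k\in K$, put
\[c_f(k):=k_1S(k_3)f(k_2),\qquad d_f(k):=S(k_1)k_3f(k_2).\]
These span, respectively, the coefficient coalgebras $\Cc_K$ and $\Dd_K$ of the adjoint coactions $\mathrm{Ad}_L(k)=k_1S(k_3)\ot k_2$ and $\mathrm{Ad}_R(k)=k_2\ot S(k_1)k_3$. One has $S(\Dd_K)=\Cc_K=S^2(\Cc_K)$.

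\begin{definition}
The \emph{adjoint subalgebra} $K_\ad$ is the Hopf subalgebra generated by $\Cc_K$, or equivalently by $\Dd_K$. The \emph{cocentre} is $K_\cc:=K/K_\ad^+K$, with projection $\kappa\colon K\to K_\cc$.
\end{definition}
Notice that $(K^\op)_\ad=K_\ad$ and $(K\ot L)_\ad=K_\ad\ot L_\ad$ as subspaces.

\begin{lemma}\label{lem:factor}
A linear map $\varphi$ on $K$ factors through $\kappa$ if and only if, for every $x\in K$, the map $k\mapsto\varphi(kx)$ cocommutes with $\id_K$.
\end{lemma}
\begin{proof}
For any right ideal $J$, the elements $d$ with $d-\epsilon(d)1\in J$ form a subalgebra. If this contains a subcoalgebra $C$, then it contains $S^{\pm1}(C)$, because
\begin{align*}
S(c)-\epsilon(c)1&=-(c_1-\epsilon(c_1)1)S(c_2),\\ S^{-1}(c)-\epsilon(c)1&=-(c_2-\epsilon(c_2)1)S^{-1}(c_1).
\end{align*}
Hence $K_\ad^+K=\Cc_K^+K$, and $\varphi$ factors through $\kappa$ if and only if $\varphi(c_f(k)x)=f(k)\varphi(x)$ for all $f,k,x$. This identity gives
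\[\varphi(k_1x)f(k_2)=\varphi(c_f(k_1)k_2x)=f(k_1)\varphi(k_2x).\]
Conversely, cocommutation gives $\varphi(k_1S(k_3)x)f(k_2)=\varphi(k_2S(k_3)x)f(k_1)=f(k)\varphi(x)$.
\end{proof}

\begin{proposition}[{cf.\@ Chirvasitu and Kasprzak \cite{CK}}]\label{prop:cocentre}
The cocentre is a cocommutative quotient Hopf algebra, and $\kappa\perp\id_K$. The Hopf subalgebras of $K$ containing $K_\ad$ are exactly the subspaces
\[K_Q:=\{k\in K\mid\kappa(k_1)\ot k_2\in Q\ot K\},\]
where $Q$ is a Hopf subalgebra of $K_\cc$. For each such $Q$, the sequence $K_\ad\to K_Q\to Q$ is exact.
\end{proposition}
\begin{proof}
Write $D=K_\ad$, and let $D'$ be the subalgebra generated by $\Cc_K$. The identity
\[h_1k_1S(k_3)S(h_2)\ot k_2=\big(h_1S(h_3)\ot S(h_2)\big)\,\mathrm{Ad}_L(h_4k)\]
shows that $D'$ is stable under the left adjoint action. Since $hd=(h_1dS(h_2))h_3$, the right ideal $D^+K=D'^+K$ is two-sided. Thus $KD^+\subseteq D^+K$, and applying $S$ gives equality. Hence $K_\cc$ is a quotient Hopf algebra. Lemma \ref{lem:factor} gives $\kappa\perp\id_K$, whence $K_\cc$ is cocommutative.

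We claim that $K$ is faithfully flat over $D$. The formation of $D$ commutes with field extensions, so for this claim we may assume $\Bbbk$ algebraically closed. Let $C$ be a simple subcoalgebra, with matrix basis $e_{ij}$. From $c_f(e_{ij})=\sum_{r,s}e_{ir}S(e_{sj})f(e_{rs})$ we get $CS(C)\subseteq D'$, and similarly $S(C)C\subseteq D$. The stability of $D'$ gives $CD'\subseteq D'C$, whence $CD'S(C)\subseteq D'$. Applying $S^{-1}$, and using $1\in S^{-1}(C)C$, we obtain
\[CS^{-1}(D')\subseteq CS^{-1}(D')S^{-1}(C)\,C\subseteq DC.\]
As $D'$ and $S^{-1}(D')$ generate the algebra $D$, it follows that $CD\subseteq DC$. The antipode permutes the simple subcoalgebras, so $CD=DC$.

Consider the subcoalgebras $M=DC^{(1)}\cdots C^{(n)}$, with $n\geq0$ and all $C^{(i)}$ simple. Each of them is a $D$-bimodule with $MS(M)=D=S(M)M$, and is therefore projective on both sides. If two of them, $M$ and $M'$, intersect nontrivially, then they share a simple subcoalgebra $C$. In this case $M\subseteq MS(C)C\subseteq DC\subseteq M'$, and by symmetry $M=M'$. Pairwise disjoint subcoalgebras are independent, so the sum $K'$ of the distinct $M$ is direct. Hence $K'$ is projective over $D$, with $D$ as a direct summand. Moreover, $K'$ is a Hopf subalgebra containing the coradical, and a Hopf algebra is free over any such subalgebra \cite{Radford}. The claim follows.

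By faithful flatness and Takeuchi's theorem \cite[Theorem 1]{Takeuchi}, the functor $M\mapsto M/MD^+$ is an equivalence from right $(K,D)$-Hopf modules to right $K_\cc$-comodules, with quasi-inverse $-\,\square_{K_\cc}K$. On subobjects of $K$, this says that $F\mapsto\kappa(F)\cong F/FD^+$ and $Q\mapsto K_Q$ are inverse bijections between the right coideals $F$ with $FD\subseteq F$, and the right coideals $Q$ of $K_\cc$. In particular $K_\Bbbk=D$. If $Q$ is a Hopf subalgebra, then $K_Q$ is a subalgebra, and $\kappa\perp\id_K$ shows that it is also a left coideal, stable under $S^{\pm1}$. The remaining assertions follow.
\end{proof}

If $K_\cc=\Bbbk U$ is a group algebra, then $K=\bigoplus_{g\in U}K_g$ is graded by subcoalgebras, with neutral component $K_\ad$, and $U=U(K)$ is the \emph{universal grading group}. This is the case when $K$ is finite-dimensional and $\Bbbk=\mathbb{C}$.

\section{Matched pairs and skew pairings}\label{sec:matched}\noindent
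Throughout this section, $(K,L)$ is a matched pair. We shall see that it descends to the cocentres, and that it comes from a skew pairing on the adjoint subalgebras.

\begin{lemma}\label{lem:descend}
The two actions descend to a matched pair $(K_\cc,L_\cc)$.
\end{lemma}
\begin{proof}
Put $F=(\kappa\ot\kappa)\sigma$, and denote all multiplications by $m$. The associativity of $K\bowtie L$ gives
\begin{align*}
F(\id\ot m)&=(m\ot\id)(\kappa\ot\kappa\ot\kappa)\sigma_{23}\sigma_{12},\\
F(m\ot\id)&=(\id\ot m)(\kappa\ot\kappa\ot\kappa)\sigma_{12}\sigma_{23}.
\end{align*}
The map $\kappa\ot\kappa\ot\kappa$ cocommutes with the identity, and $\sigma$ is an isomorphism of coalgebras. Hence both of the above maps cocommute with the identity. In particular, $k\mapsto F(l\ot kk')$ cocommutes with $\id_K$, and $l\mapsto F(ll'\ot k)$ cocommutes with $\id_L$. By Lemma \ref{lem:factor}, $F$ factors through $L_\cc\ot K_\cc$. The axioms pass to the quotients.
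\end{proof}

\begin{lemma}\label{lem:key}
One has $f\big(l\ract c_g(k)\big)=g\big(S^{-1}(d_f(l))\lact k\big)$ for all $l\in L$, $k\in K$, $f\in L^*$, $g\in K^*$.
\end{lemma}
\begin{proof}
In \eqref{mp5}, act on the first tensorand by $S(k_3)$, and on the second by $S^{-1}(l_3)$. Since $S^{-1}(l_3)l_2$ cancels on the left-hand side, and $k_2S(k_3)$ cancels on the right-hand side, we obtain
\[\big(l\ract k_1S(k_3)\big)\ot k_2=l_2\ot\big(S^{-1}(l_3)l_1\lact k\big).\]
Now apply $f\ot g$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $V$ be a left or right module over a Hopf algebra. If a finite-dimensional subspace $W\subseteq V$ is stable under a subcoalgebra $C$, then it is stable under the Hopf subalgebra generated by $C$.
\end{lemma}
\begin{proof}
We may assume that the action is on the right, and that $C$ is finite-dimensional. The endomorphisms $v\ot c\mapsto vc_1\ot c_2$ and $v\ot c\mapsto vc_2\ot c_1$ of $V\ot C$ preserve the finite-dimensional space $W\ot C$. Hence so do their inverses $v\ot c\mapsto vS(c_1)\ot c_2$ and $v\ot c\mapsto vS^{-1}(c_2)\ot c_1$. Thus $W$ is stable under $S^{\pm1}(C)$, and we may iterate.
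\end{proof}

\begin{proposition}\label{prop:pairing}
There is a unique skew pairing $\Rr\colon L_\ad\times K_\ad\to\Bbbk$ such that \eqref{Rleft} holds for all $l\in L_\ad$, $k\in K$, and \eqref{Rright} holds for all $l\in L$, $k\in K_\ad$. The Hopf brace $K\bowtie L$ has adjoint subalgebra $K_\ad\bowtie_\Rr L_\ad$ and cocentre $K_\cc\bowtie L_\cc$, with respect to either product.
\end{proposition}
\begin{proof}
Write $\Cc=\Cc_K$ and $\Dd=\Dd_L$. In Lemma \ref{lem:key}, the left-hand side depends on $g\ot k\in K^*\ot K$ only through its image in $\Cc$, and the right-hand side depends on $f\ot l\in L^*\ot L$ only through its image in $\Dd$. Their common value thus defines a bilinear form $r\colon\Dd\times\Cc\to\Bbbk$, such that
\[l\ract c=l_2\,r\big(S(l_1)l_3,c\big),\qquad S^{-1}(d)\lact k=r\big(d,k_1S(k_3)\big)k_2\]
for $c\in\Cc$, $d\in\Dd$.

We first extend $r$ in each variable separately. By the first formula, $\Cc$ preserves every finite-dimensional subcomodule of $(L,\mathrm{Ad}_R)^{\oplus n}$. By Lemma \ref{lem:stable}, so does $K_\ad$. Suppose that $\sum_{i=1}^nd_{f^i}(l^i)=0$. Then the functional $(f^i)_i$ vanishes on the subcomodule generated by $(l^i)_i$, whence $\sum_if^i(l^i\ract k)=0$ for all $k\in K_\ad$. Together with the same argument for $(K,\mathrm{Ad}_L)$, this shows that
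\[r'\big(d_f(l),k\big):=f(l\ract k),\qquad r''\big(l,c_g(k)\big):=g\big(S^{-1}(l)\lact k\big)\]
are well-defined extensions of $r$, to $\Dd\times K_\ad$ and to $L_\ad\times\Cc$ respectively. The adjoint coactions make $L$ a faithful left $\Dd^*$-module, and $K$ a faithful right $\Cc^*$-module. Since $\ract$ and $\lact$ are actions, $r'$ and $r''$ are unital and satisfy
\[r'(d,kk')=r'(d_1,k')r'(d_2,k),\qquad r''(ll',c)=r''(l,c_1)r''(l',c_2).\]
In other words, they define coalgebra maps $\Dd\to(K_\ad^\op)^\circ$ and $\Cc\to(L_\ad^\circ)^\op$, where $\circ$ denotes the finite dual.

Let $\widehat K$ and $\widehat L$ be the free Hopf algebras with bijective antipode on the coalgebras $\Cc$ and $\Dd$ (see \cite{Schauenburg}). They surject onto $K_\ad$ and $L_\ad$. By their universal properties, $r'$ extends to a skew pairing on $\widehat L\times K_\ad$, and $r''$ to one on $L_\ad\times\widehat K$. The two pullbacks to $\widehat L\times\widehat K$ agree on $\Dd\times\Cc$, hence coincide by Remark \ref{rem:generators}. This skew pairing descends in both variables, and the resulting $\Rr$ extends $r'$ and $r''$. This proves \eqref{Rleft} and \eqref{Rright}. Uniqueness follows from Remark \ref{rem:generators}, because \eqref{Rright} determines $\Rr$ on $\Dd\times K_\ad$.

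Finally, $\kappa\ot\kappa\colon K\bowtie L\to K_\cc\bowtie L_\cc$ is a morphism of Hopf braces by Lemma \ref{lem:descend}, and it cocommutes with the identity. For either product, the adjoint subalgebra therefore lies in the Hopf kernel $K_\ad\ot L_\ad$. It also contains $K_\ad$ and $L_\ad$, so the two coincide. The kernel of $\kappa\ot\kappa$ is the ideal generated by $K_\ad^+$ and $L_\ad^+$, which identifies the cocentre.
\end{proof}

\section{Hopf braces and matched pairs}\label{sec:braces}\noindent
In this section, we attach a matched pair to an arbitrary Hopf brace $H$, and we use it to describe $H$.

\subsection{Two cocommuting actions} Define linear maps $\lambda,\rho\colon H\to\mathrm{End}(H)$ by
\[\lambda_a(b):=S(a_1)(a_2\bullet b),\qquad\rho_a(b):=(a_1\bullet b)S(a_2),\]
so that
\begin{equation}\label{bullet}
a\bullet b=a_1\lambda_{a_2}(b)=\rho_{a_1}(b)a_2.
\end{equation}
By \cite[Lemma 1.8]{AGV}, $\lambda$ makes $H^\cdot$ a left $H^\bullet$-module algebra. Reversing both $\cdot$ and $\Delta$, while keeping $\bullet$, produces another Hopf brace, with antipodes $S$ and $T^{-1}$, in which $\lambda$ and $\rho$ are exchanged. Thus $\rho$ is a left action of $H^\bullet$ as well.

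\begin{lemma}\label{lem:cocommute}
One has $\lambda\perp\rho$.
\end{lemma}
\begin{proof}
We apply $\Delta$ to \eqref{hbc}. Since $a\bullet(bc)=(a_1\bullet b)\lambda_{a_2}(c)=\rho_{a_1}(b)(a_2\bullet c)$, the left-hand side gives
\[a_1\bullet(b_1c_1)\ot a_2\bullet(b_2c_2)=(a_1\bullet b_1)\lambda_{a_2}(c_1)\ot\rho_{a_3}(b_2)(a_4\bullet c_2).\]
The right-hand side gives
\begin{multline*}
(a_1\bullet b_1)S(a_4)(a_5\bullet c_1)\ot(a_2\bullet b_2)S(a_3)(a_6\bullet c_2)\\
=(a_1\bullet b_1)\lambda_{a_3}(c_1)\ot\rho_{a_2}(b_2)(a_4\bullet c_2).
\end{multline*}
The maps sending $a\ot b\ot c$ to $(a\bullet b)\epsilon(c)\ot1$ and to $1\ot(a\bullet c)\epsilon(b)$ are invertible in $\Hom(H^{\ot3},H^\cdot\ot H^\cdot)$, because $\bullet$ is a morphism of coalgebras. Cancelling them yields $\lambda_{a_1}(c)\ot\rho_{a_2}(b)=\lambda_{a_2}(c)\ot\rho_{a_1}(b)$.
\end{proof}

Let $A$ be the largest subcoalgebra of $H$ on which $\lambda$ is trivial, i.e.\@ $\lambda_a=\epsilon(a)\id$. Let $B$ be the largest subcoalgebra on which $\rho$ is trivial. By \eqref{bullet},
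\begin{equation}\label{AB}
a\bullet x=ax,\qquad b\bullet x=xb\qquad(a\in A,\ b\in B,\ x\in H).
\end{equation}

\begin{lemma}\label{lem:kernels}
The subcoalgebra $A$ is a normal Hopf subalgebra of $H^\bullet$, and
\[A=\{a\mid a_1\ot\lambda_{a_2}=a\ot\id\}=\{a\mid\lambda_{a_1}\ot a_2=\id\ot a\}.\]
The same holds for $B$ and $\rho$.
\end{lemma}
\begin{proof}
Call the two sets $A_r$ and $A_l$, respectively. From the definition of $\lambda$ one has $\Delta(\lambda_a(b))=\lambda_{a_2}(b_1)\ot S(a_1)a_3\lambda_{a_4}(b_2)$. Since $H^\cdot$ is a module algebra, it follows that
\begin{equation}\label{conormal}
\lambda_{a_2}(b)\ot S(a_1)a_3=\Delta\big(\lambda_{a_1}(b_1)\big)\big(1\ot\lambda_{a_2}(S(b_2))\big).
\end{equation}
If $a\in A_r$, then $a_1\ot\lambda_{a_2}\ot\lambda_{a_3}=a\ot\id\ot\id$, and \eqref{conormal} gives
\[a_1\ot\lambda_{a_3}(b)\ot S(a_2)a_4=a\ot b\ot1.\]
Multiplying the first tensorand by the third shows that $a\in A_l$. If $a\in A_l$, then in the same way $\lambda_{a_2}(b)\ot S(a_1)a_3\ot a_4=b\ot1\ot a$. Multiplying the second tensorand by $S$ of the third gives $\lambda_{a_2}(b)\ot S(a_1)=b\ot S(a)$, whence $a\in A_r$.

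Now $A_r$ is a left coideal and $A_l$ is a right coideal, so $A_r=A_l$ is a subcoalgebra. It contains $A$, and $\lambda$ is trivial on it; hence it equals $A$. By maximality, $A$ contains $1$, $A\bullet A$ and $T^{\pm1}(A)$. Finally, $A_r$ is stable under $a\mapsto h_1\bullet a\bullet T(h_2)$, since $\lambda$ is an action. The statement on $B$ follows by reversing $\cdot$ and $\Delta$.
\end{proof}

We can therefore define Hopf algebras
\[K:=H^\bullet/(B^+\bullet H),\qquad L:=\big(H^\bullet/(A^+\bullet H)\big)^\op,\]
with projections $p\colon H\to K$ and $q\colon H\to L$. Thus $p(a\bullet b)=p(a)p(b)$ and $q(a\bullet b)=q(b)q(a)$, and the antipodes satisfy $Sp=pT$ and $Sq=qT^{-1}$. The action $\rho$ factors through $p$, and $\lambda$ factors through $q$.

\begin{lemma}\label{lem:pq}
Let $f\in H^*$, and form $c_f(h)=h_1\bullet T(h_3)f(h_2)$ in $H^\bullet$. If $f\perp\lambda$, then $c_f(h)\in A$. If $f\perp\rho$, then $c_f(h)\in B$. Moreover, $p\perp q$.
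\end{lemma}
\begin{proof}
Suppose that $f\perp\lambda$. Then
\begin{align*}
(\id\ot\lambda)\Delta(c_f(h))&=h_1\bullet T(h_5)\ot\lambda_{h_2}f(h_3)\lambda_{T(h_4)}\\
&=h_1\bullet T(h_5)\ot f(h_2)\lambda_{h_3}\lambda_{T(h_4)}=c_f(h)\ot\id,
\end{align*}
so $c_f(h)\in A$ by Lemma \ref{lem:kernels}. Applying $q$ to $h_1f(h_2)=c_f(h_1)\bullet h_2$, we get $f\perp q$. The same computation shows that $f\perp\rho$ implies $c_f(h)\in B$ and $f\perp p$. We apply these two implications to the scalar components of $\rho$ and of $q$, in turn: from $\rho\perp\lambda$ we obtain $\rho\perp q$, and from $q\perp\rho$ we obtain $q\perp p$.
\end{proof}

\subsection{The matched pair of a Hopf brace} The relation $p\perp q$ is what replaces cocommutativity in the following construction.

\begin{proposition}\label{prop:matched}
The formulas
\[q(a)\lact p(b):=p\big(\lambda_{T(a)}(b)\big),\qquad q(a)\ract p(b):=q\big(\rho_{T^{-1}(b)}(a)\big)\]
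define a matched pair $(K,L)$. The map
\[\Phi\colon H\to K\bowtie L,\qquad\Phi(a):=p(a_1)\ot q(a_2)\]
is a morphism of Hopf braces.
\end{proposition}
\begin{proof}
By \eqref{AB}, $\ker p=HB^+$ is a left ideal for both products, and hence is stable under $\lambda$. Similarly, $\ker q=A^+H$ is a right ideal for $\cdot$ and a left ideal for $\bullet$, and hence is stable under $\rho$. Thus $\lact$ and $\ract$ are well defined. They are a left and a right action, and they satisfy \eqref{mp1} and \eqref{mp2}.

From \eqref{bullet} one has $ab=a_1\bullet\lambda_{T(a_2)}(b)=b_2\bullet\rho_{T^{-1}(b_1)}(a)$, whence
\begin{equation}\label{pq}
p(ab)=p(a_1)\big(q(a_2)\lact p(b)\big),\qquad q(ab)=\big(q(a)\ract p(b_1)\big)q(b_2).
\end{equation}
On the coalgebra $H\ot H$, consider the multiplication $m$ of $H^\cdot$, and the maps
\[x=p\ot\epsilon,\qquad y=\epsilon\ot q,\qquad u={\lact}\circ(q\ot p),\qquad v={\ract}\circ(q\ot p).\]
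Then \eqref{pq} reads $pm=x*u$ and $qm=v*y$. Clearly $x\perp y$. Since $p\perp q$, both $x$ and $y$ cocommute with $q\ot p$, and hence with $u$ and $v$.

We check that $u$ is a morphism of coalgebras. For a map $f$ with values in $K$, write $f'=f\ot1$ and $f''=1\ot f$. As $x$ and $pm$ are morphisms of coalgebras, and $x\perp u$, we have
\[x'*x''*\Delta u=\Delta pm=x'*u'*x''*u''=x'*x''*u'*u''.\]
Hence $\Delta u=u'*u''$; and clearly $\epsilon u=\epsilon$. The argument for $v$ is the same.

Next, $p\perp q$ gives $pm\perp qm$. Also $x\perp v*y=qm$, so $u=x^{-1}*pm$ cocommutes with $qm$. Since $u\perp y$, it cocommutes with $qm*y^{-1}=v$. As $q\ot p$ is a surjective morphism of coalgebras, we conclude that $\lact$ and $\ract$ are morphisms of coalgebras satisfying \eqref{mp5}.

Notice that $p(\lambda_b(c))=S(q(b))\lact p(c)$ and $q(\rho_b(a))=q(a)\ract S(p(b))$. Using \eqref{bullet} and \eqref{pq}, we compute
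\begin{align*}
&p(a_1)\big(q(a_2)\lact p(b)p(c)\big)=p\big(a(b\bullet c)\big)=p\big(ab_1\lambda_{b_2}(c)\big)\\
&\qquad=p(a_1b_1)\big(q(a_2b_2)S(q(b_3))\lact p(c)\big)\\
&\qquad=p(a_1)\big(q(a_2)\lact p(b_1)\big)\big((q(a_3)\ract p(b_2))\lact p(c)\big),
\end{align*}
and cancelling the convolution-invertible factor $p(a_1)$ gives \eqref{mp3}. Similarly,
\begin{align*}
&\big(q(a)q(b)\ract p(c_1)\big)q(c_2)=q\big((b\bullet a)c\big)=q\big(\rho_{b_1}(a)b_2c\big)\\
&\qquad=\big(q(a)\ract S(p(b_1))p(b_2c_1)\big)q(b_3c_2)\\
&\qquad=\big(q(a)\ract(q(b_1)\lact p(c_1))\big)\big(q(b_2)\ract p(c_2)\big)q(c_3)
\end{align*}
gives \eqref{mp4}.

Finally, $\Phi$ is a morphism of coalgebras because $p\perp q$, and it is a morphism of algebras $H^\bullet\to K\ot L^\op$ by construction. In $K\bowtie L$ one has $(u*v)(a\ot b)=q(a)p(b)$, so that
\[\Phi(ab)=(x*u*v*y)(a\ot b)=p(a_1)q(a_2)p(b_1)q(b_2)=\Phi(a)\Phi(b).\qedhere\]
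\end{proof}

\begin{definition}
The \emph{socle} of $H$ is $\Soc(H):=A\cap B$. Equivalently, it is the largest subcoalgebra whose elements $z$ satisfy $z\bullet x=zx=xz$ for all $x\in H$.

A Hopf subbrace of a double cross product is \emph{full} if $\id\ot\epsilon$ and $\epsilon\ot\id$ map it onto the two factors.
\end{definition}
The socle is a commutative trivial Hopf subbrace. For a skew brace it is the usual socle \cite{GV}; for cocommutative Hopf braces, see \cite{BGS}. We can now state the structure theorem.

\begin{theorem}\label{thm:main}
Let $H$ be a Hopf brace, with matched pair $(K,L)$ and morphism $\Phi\colon H\to K\bowtie L$ as in Proposition \ref{prop:matched}. Then:
\begin{enumerate}
\item[\textit{i.}] the Hopf kernel of $\Phi$ is $\Soc(H)$;
\item[\textit{ii.}] there is a unique full Hopf subbrace $Q$ of the cocommutative Hopf brace $K_\cc\bowtie L_\cc$ such that $\Phi(H)=(K\bowtie L)_Q$;
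\item[\textit{iii.}] there is a skew pairing $\Rr\colon L_\ad\times K_\ad\to\Bbbk$, and an exact sequence of Hopf braces
\[K_\ad\bowtie_\Rr L_\ad\longrightarrow\Phi(H)\longrightarrow Q.\]
\end{enumerate}
Conversely, $(K\bowtie L)_Q$ is a full Hopf subbrace of $K\bowtie L$, for every matched pair $(K,L)$ and every full Hopf subbrace $Q$ of $K_\cc\bowtie L_\cc$.
\end{theorem}
\begin{proof}
Since $\lambda$ factors through $q$, Lemma \ref{lem:kernels} shows that the left and the right coinvariants of $q$ are both equal to $A$. Likewise, those of $p$ are equal to $B$. An element is coinvariant for $\Phi$ if and only if it is coinvariant for $p$ and for $q$. This proves \textit{i}.

Let $g\in K^*$ and $f=gp$. Then $f\perp q$, hence $f\perp\lambda$, and $c_f(h)\in A$ by Lemma \ref{lem:pq}. Therefore
\[\Phi(c_f(h))=p(c_f(h))\ot1=c_g(p(h))\ot1,\]
and $\Phi(H)$ contains $K_\ad\ot1$. Exchanging the roles of $p$ and $q$, and using $(L^\op)_\ad=L_\ad$, we see that it also contains $1\ot L_\ad$. By Proposition \ref{prop:pairing}, $\Phi(H)$ thus contains the adjoint subalgebra $K_\ad\bowtie_\Rr L_\ad$ of $K\bowtie L$, and $\kappa\ot\kappa$ is the projection onto the cocentre for both products. Applying Proposition \ref{prop:cocentre} to each product gives \textit{ii.} and \textit{iii.}, with $Q=(\kappa\ot\kappa)\Phi(H)$. This $Q$ is full because $p$ and $q$ are onto.

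For the converse, $(K\bowtie L)_Q$ is a Hopf subalgebra for both products, by the same two propositions. Its image in $K$ is a Hopf subalgebra that contains $K_\ad$ and maps onto $K_\cc$. By Proposition \ref{prop:cocentre}, this image is $K$. The same holds for $L$.
\end{proof}

\begin{remark}
If $H$ is finite-dimensional, then $\Soc(H)\to H\to\Phi(H)$ is exact. Thus $H$ is obtained by two successive extensions from a commutative Hopf algebra, a generalised quantum double, and a cocommutative Hopf brace. If moreover $\Bbbk=\mathbb{C}$, then $Q=\mathbb{C}G$ for a skew subbrace $G$ of $U(K)\bowtie U(L)$, and
\[H/\Soc(H)^+H\;\cong\bigoplus_{(g,h)\in G}K_g\ot L_h\;\subseteq\;K\bowtie L.\]
\end{remark}

\subsection{Hopf braces with trivial socle} Consider triples $(K,L,Q)$, where $(K,L)$ is a matched pair of finite-dimensional Hopf algebras, and $Q$ is a full Hopf subbrace of $K_\cc\bowtie L_\cc$. We call such a triple \emph{reduced} if $\Bbbk$ is the only Hopf subalgebra of $K$, and the only Hopf subalgebra of $L$, that commutes elementwise with $(K\bowtie L)_Q$ in the algebra $K\bowtie L$. An isomorphism of triples is an isomorphism of matched pairs that respects $Q$.

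\begin{theorem}\label{thm:classification}
The assignment $(K,L,Q)\mapsto(K\bowtie L)_Q$ is a bijection between the isomorphism classes of reduced triples, and the isomorphism classes of finite-dimensional Hopf braces with trivial socle.
\end{theorem}
\begin{proof}
In a double cross product one has
\begin{equation}\label{inner}
\lambda_{kl}(x)=\epsilon(k)S(l_1)xl_2,\qquad\rho_{kl}(x)=\epsilon(l)k_1xS(k_2).
\end{equation}
Let $H=(K\bowtie L)_Q$ for a reduced triple. The projection $\pi=\id\ot\epsilon\colon H^\bullet\to K$ is a surjective morphism of Hopf algebras, through which $\rho$ factors. By \eqref{inner}, the Hopf subalgebra $\pi(B)$ commutes with $H$, so $\pi(B)=\Bbbk$. By Lemma \ref{lem:kernels}, $B$ is then the Hopf kernel of $\pi$, and $\pi$ is identified with $p$. Likewise $\epsilon\ot\id$ is identified with $q$. The given actions satisfy \eqref{pq}, which determines them. Thus Theorem \ref{thm:main} returns the triple $(K,L,Q)$, and $\Phi$ is the inclusion. In particular, $\Soc(H)=\Bbbk$.

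Conversely, let $H$ be finite-dimensional with trivial socle. Then $\Phi$ is injective, so $H\cong(K\bowtie L)_Q$, and it remains to see that the triple is reduced. The matrix coefficients of $\rho$ generate a subbialgebra $R$ of $K^*$, which is a Hopf subalgebra since it is finite-dimensional. By Lemma \ref{lem:kernels}, the surjections $H^\bullet\to R^*$ and $H^\bullet\to K$ both have Hopf kernel $B$. Comparing dimensions gives $R=K^*$. If a Hopf subalgebra $K'\subseteq K$ commutes with $\Phi(H)$, then $\rho$ is trivial on $K'$ by \eqref{inner}. Hence $\xi(k)=\epsilon(k)\xi(1)$ for all $k\in K'$ and $\xi\in R=K^*$, and so $K'=\Bbbk$. The argument for $L$ is the same.
\end{proof}

An \emph{ideal} of a finite-dimensional Hopf brace $H$ is the Hopf kernel of a morphism of Hopf braces defined on $H$. We say that $H\neq\Bbbk$ is \emph{simple} if its only ideals are $\Bbbk$ and $H$. For linearised skew braces, these are the usual notions.

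\begin{corollary}\label{cor:simple}
A finite-dimensional simple Hopf brace is either cocommutative, or isomorphic to a generalised quantum double $K\bowtie_\Rr L$ where $K$ and $L$ have trivial cocentre. Over $\mathbb{C}$, the first case consists of the linearised finite simple skew braces.
\end{corollary}
\begin{proof}
Let $H$ be simple and not cocommutative. If $\Soc(H)=H$, then $H$ is a trivial Hopf brace and $H_\ad\neq\Bbbk$ is an ideal. Hence $H=H_\ad$, and we take $K=H$, $L=\Bbbk$. Otherwise $\Phi$ is injective. The ideal $K_\ad\bowtie_\Rr L_\ad$ is different from $\Bbbk$, because $Q$ is cocommutative, so it is the whole of $\Phi(H)$. Since $p$ and $q$ are onto, $K=K_\ad$ and $L=L_\ad$. The last assertion holds because finite-dimensional cocommutative complex Hopf algebras are group algebras.
\end{proof}

The trivial and almost trivial Hopf braces appear above as the cases $L=\Bbbk$ and $K=\Bbbk$.

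\begin{corollary}\label{cor:byott}
Let $H$ be a Hopf brace which is not cocommutative. If $\Bbbk$ and $H$ are the only normal Hopf subalgebras of $H^\bullet$, then $H$ is trivial or almost trivial.
\end{corollary}
\begin{proof}
If $A=B=\Bbbk$, then $p\perp q$ says that $H$ is cocommutative. Hence $A=H$ or $B=H$, and \eqref{AB} applies.
\end{proof}

For finite nonabelian simple groups, the corresponding statement is a theorem of Byott \cite{Byott}, whose proof relies on the classification of finite simple groups.

\section{Yetter--Drinfeld braces as extensions}\label{sec:YD}\noindent
In this section, we turn to the second generalisation of cocommutative Hopf braces. Let $(H,\bullet,T)$ be a Hopf algebra. A \emph{matched pair of actions} on $H$ is a matched pair $(H,H)$ such that
\begin{equation}\label{star}\tag{$\star$}
a\bullet b=(a_1\lact b_1)\bullet(a_2\ract b_2);
\end{equation}
the map $\sigma$ is then called a \emph{braiding operator}. By \cite[{\S}\,3]{FS}, matched pairs of actions form a category isomorphic to that of Yetter--Drinfeld braces. The second product is $a\cdot b=a_1\bullet(T(a_2)\lact b)$, and it makes $H$ a braided Hopf algebra with respect to
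\[\sigma^{\mathcal{YD}}(a\ot b)=\big(a_1\bullet T(a_3)\lact b\big)\ot a_2.\]
A \emph{coquasitriangular structure} is a skew pairing $\Rr$ on $H\times H$ such that $\Rr(a_1,b_1)\,a_2\bullet b_2=b_1\bullet a_1\,\Rr(a_2,b_2)$. This condition is exactly \eqref{star} for the actions \eqref{Rleft} and \eqref{Rright}, and the corresponding Yetter--Drinfeld brace is given by Majid's transmutation \cite[{\S}\,5]{FS}. The structure is \emph{cotriangular} if $\Rr^{-1}=\Rr\tau$.

\begin{theorem}\label{thm:YD}
Let $H$ be a Yetter--Drinfeld brace. Then the exact sequence $H_\ad\to H\to H_\cc$ consists of morphisms of Yetter--Drinfeld braces, where:
\begin{enumerate}
\item[\textit{i.}] $H_\cc$ is a cocommutative Hopf brace;
\item[\textit{ii.}] $H_\ad$ has a canonical coquasitriangular structure $\Rr$, and its second product is the transmutation with respect to $\Rr$.
\end{enumerate}
If $\sigma$ is involutive, then $\Rr$ is cotriangular. Furthermore, $(H,\cdot,\Delta)$ is an ordinary bialgebra if and only if $\Rr=\epsilon\ot\epsilon$, and in this case $H_\ad$ is commutative.
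\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:descend} and Proposition \ref{prop:pairing} to the matched pair $(H,H)$. The actions descend to $H_\cc$, and restrict to $H_\ad$, where they are given by a skew pairing $\Rr$. Condition \eqref{star} is inherited by both. This gives \textit{ii.}, and it gives \textit{i.} by \cite[Theorem 3.3]{AGV}.

The antipode of $H\bowtie H$ reverses products, whence $\sigma(T\ot T)\tau\sigma=(T\ot T)\tau$ (cf.\@ \cite{Li}). If $\sigma^2=\id$, then $\sigma$ commutes with $(T\ot T)\tau$, and so $T(b)\lact T(a)=T(a\ract b)$. For $a\in H$ and $b\in H_\ad$, by \eqref{Rleft} and \eqref{Rright} this reads
\[\Rr^{-1}\big(b,T(a_1)\bullet a_3\big)\,T(a_2)=\Rr\big(T(a_1)\bullet a_3,b\big)\,T(a_2).\]
The skew pairings $\Rr^{-1}\tau$ and $\Rr$ thus agree on $\Dd_H\times H_\ad$, and coincide by Remark \ref{rem:generators}.

Finally, one has $\Delta m_\cdot=(m_\cdot\ot m_\cdot)(\id\ot\sigma^{\mathcal{YD}}\ot\id)(\Delta\ot\Delta)$. Since $\id_H$ is convolution-invertible with respect to $\cdot$, this equation determines $\sigma^{\mathcal{YD}}$. Hence $(H,\cdot,\Delta)$ is an ordinary bialgebra if and only if $\sigma^{\mathcal{YD}}=\tau$; that is, if and only if $\Cc_H$ acts trivially by $\lact$. By \eqref{Rleft}, this means that $\Rr^{-1}=\epsilon\ot\epsilon$ on $\Cc_H\times\Cc_H$, or equivalently, by Remark \ref{rem:generators}, that $\Rr=\epsilon\ot\epsilon$. In this case \eqref{star} says that $H_\ad$ is commutative.
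\end{proof}

\begin{corollary}\label{cor:coqt}
On a Hopf algebra with trivial cocentre, transmutation is a bijection between coquasitriangular structures and Yetter--Drinfeld brace structures. This applies to every non-cocommutative Hopf algebra with no proper nontrivial normal Hopf subalgebras.
\end{corollary}
\begin{proof}
In both cases $H=H_\ad$, by Proposition \ref{prop:cocentre}. Surjectivity follows from Theorem \ref{thm:YD}, and injectivity from the uniqueness in Proposition \ref{prop:pairing}.
\end{proof}

We also obtain a Hopf-theoretic form of the solvability theorem of Etingof, Schedler and Soloviev.

\begin{corollary}
Let $H$ be a finite-dimensional complex Hopf algebra with an involutive braiding operator. Then $U(H)$ is solvable, and the dual of the neutral component $H_\ad$ is a Drinfeld twist of a modified supergroup algebra.
\end{corollary}
\begin{proof}
The finite group $U(H)$ inherits an involutive braiding operator. It is therefore the multiplicative group of a brace \cite{LYZ}, and hence solvable \cite{ESS}. The dual of $H_\ad$ is triangular, and every finite-dimensional complex triangular Hopf algebra is a twist of a modified supergroup algebra \cite{EG}.
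\end{proof}

\begin{remark}
The hypothesis on the cocentre in Corollary \ref{cor:coqt} cannot be dropped, even for Hopf algebras that are neither commutative nor cocommutative. Xiao and Li \cite{XL} found matched pairs of actions on the Kac--Paljutkin algebra that come from no coquasitriangular structure.
\end{remark}

\section{Examples}\label{sec:examples}\noindent
In this section, $\Bbbk=\mathbb{C}$. We first apply Corollary \ref{cor:coqt}, and then illustrate each of the three layers in Theorem \ref{thm:main}.

\subsection{Hopf algebras generated by skew-primitive elements}\label{sub:pointed} Suppose that $\Delta(x)=x\ot1+g\ot x$, where $g$ is grouplike and $1,g,x$ are linearly independent. Then $\mathrm{Ad}_L(x)=x\ot(1-g)+g\ot x$, so $x$ and $g$ lie in the adjoint subalgebra. A Hopf algebra generated by such pairs $(g,x)$ has trivial cocentre, and hence all its Yetter--Drinfeld braces are transmutations.

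This covers the Taft algebras, the algebras $E(n)$, and the quantum groups $U_q(\mathfrak g)$ and $u_q(\mathfrak g)$ generated by the usual elements $E_i,F_i,K_i^{\pm1}$. For Sweedler's algebra and the Taft algebras, the conclusion was drawn in \cite{FS} from the explicit lists of matched pairs in \cite{AgoreTaft,Bontea}.

\subsection{The doubles of the Taft algebras} Let $\omega$ be a primitive $n$-th root of unity, $n\geq2$. Let $K$ be the Taft algebra, generated by $g,x$ as above with $g^n=1$, $x^n=0$, $gx=\omega xg$. It is pointed and has no nonzero primitive elements, so a Hopf subalgebra $N\neq\Bbbk$ contains some $g^i\neq1$. If $N$ is normal, it contains $x_1g^iS(x_2)=(1-\omega^i)xg^i$, whence $N=K$. By Corollary \ref{cor:byott}, exactly two Hopf brace structures have $K$ as their multiplicative Hopf algebra.

Now let $L=(K^\op)^*$, which is again a Taft algebra, and let $\Rr$ be the evaluation. We claim that the Drinfeld double $E=K\bowtie_\Rr L$ is a simple Hopf brace. An ideal $N$ is normal in $K\ot L^\op$, so its image under $\pi=\id\ot\epsilon$ is $\Bbbk$ or $K$. In the latter case, $N$ contains the elements $c_{f\pi}(a)=c_f(\pi(a))\ot1$, formed in $E^\bullet$ for $a\in N$ and $f\in K^*$; hence it contains $K_\ad=K$. The same holds for $L$, so $N$ is one of $\Bbbk,K,L,E$. If $K$ or $L$ were normal in $E^\cdot$, then $\ract$ or $\lact$ would be trivial. By \eqref{Rright} or \eqref{Rleft}, and Remark \ref{rem:generators}, $\Rr$ would then be trivial, which is false.

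We thus obtain, for every $n\geq2$, a simple Hopf brace of dimension $n^4$ that is not cocommutative, trivial or almost trivial.

\subsection{The Hopf algebra $\mathrm{SL}_q(2)$} Let $K=\mathrm{SL}_q(2)$, with its usual generators $a,b,c,d$. It is graded by $C_2=\{1,s\}$, with the generators in degree $s$; for generic $q$, this is the universal grading. Let $L=\Bbbk C_2$, let $s$ act on $K$ by the Hopf automorphism that fixes $a,d$ and changes the signs of $b,c$, and let $\ract$ be trivial. The diagonal of $C_2\times C_2$ spans a full Hopf subbrace $Q$, and
\[(K\bowtie L)_Q=(K_1\ot1)\oplus(K_s\ot s).\]
With the product $\bullet$, this is $\mathrm{SL}_q(2)$. A product of two generators changes sign, when $\bullet$ is replaced by $\cdot$, exactly if its second factor is $b$ or $c$. This turns the defining relations into those of $\mathrm{SL}_{-q}(2)$. Thus $\mathrm{SL}_{-q}(2)$ and $\mathrm{SL}_q(2)$ form a Hopf brace. The passage from one to the other is a graded twist in the sense of \cite{BNY}.

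\subsection{Twisted function algebras} Let $\Gamma$ be a finite group, $V$ an abelian normal subgroup, and $J\in\Bbbk V\ot\Bbbk V$ a bicharacter of the dual group of $V$. Let $H^\cdot$ be the algebra of functions on $\Gamma$, and let $\bullet$ be dual to the twisted coproduct $\Delta^J(\gamma)=J(\gamma\ot\gamma)J^{-1}$ of $\Bbbk\Gamma$. For each $\gamma\in\Gamma$ one has $\Delta^J(\gamma)=\beta(\gamma\ot\gamma)$, for some bicharacter $\beta\in\Bbbk V\ot\Bbbk V$. Therefore
\[(\id\ot\Delta)\Delta^J(\gamma)=\beta_{12}\beta_{13}(\gamma\ot\gamma\ot\gamma)=\Delta^J(\gamma)_{12}\,(\gamma^{-1}\ot1\ot1)\,\Delta^J(\gamma)_{13},\]
which is dual to \eqref{hbc}. Hence $H$ is a Hopf brace.

Take $\Gamma=S_3\times S_3$, $V=C_3\times C_3$, and $J((i,j),(i',j'))=\omega^{ij'}$ with $\omega$ of order $3$. A transposition in the first factor inverts $J_{21}^{-1}J$, so $H^\bullet$ is not commutative. As $H^\cdot$ is commutative, the Hopf brace $H$ is not a double cross product. On the other hand, $H^\cdot$ has trivial cocentre, because $\Gamma$ has trivial centre. If $\Phi$ were injective, we would get $Q=\Bbbk$ and $H\cong K_\ad\bowtie_\Rr L_\ad$, a contradiction. Thus the socle cannot be omitted from Theorem \ref{thm:main}, and the following problem remains:

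\begin{problem}
Given a triple $(K,L,Q)$ and a commutative Hopf algebra $Z$, describe in cohomological terms the Hopf braces that have socle $Z$ and give rise to this triple.
\end{problem}

\begin{thebibliography}{99}
\bibitem{AgoreTaft} A.\,L. Agore, Classifying bicrossed products of two Taft algebras, \emph{J. Pure Appl. Algebra} 222 (2018).
\bibitem{Agore} A.\,L. Agore, Constructing Hopf braces, \emph{Internat. J. Math.} 30 (2019); arXiv:1707.03033.
\bibitem{AGV} I. Angiono, C. Galindo and L. Vendramin, Hopf braces and Yang--Baxter operators, \emph{Proc. Amer. Math. Soc.} 145 (2017).
\bibitem{BGS} M. Bevilacqua, M. Gran and A. Sciandra, Central series of cocommutative Hopf braces, arXiv:2605.03798.
\bibitem{BNY} J. Bichon, S. Neshveyev and M. Yamashita, Graded twisting of categories and quantum groups by group actions, \emph{Ann. Inst. Fourier} 66 (2016).
\bibitem{Bontea} C.-G. Bontea, Classifying bicrossed products of two Sweedler's Hopf algebras, \emph{Czechoslovak Math. J.} 64 (2014).
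\bibitem{Byott} N.\,P. Byott, Hopf--Galois structures on field extensions with simple Galois groups, \emph{Bull. London Math. Soc.} 36 (2004).
\bibitem{CK} A. Chirvasitu and P. Kasprzak, On the Hopf (co)center of a Hopf algebra, \emph{J. Algebra} 464 (2016); arXiv:1512.03749.
\bibitem{EG} P. Etingof and S. Gelaki, The classification of finite-dimensional triangular Hopf algebras over an algebraically closed field of characteristic 0, \emph{Mosc. Math. J.} 3 (2003).
\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, Twisted Deligne products of semisimple tensor categories, arXiv:2607.19560.
\bibitem{ESS} P. Etingof, T. Schedler and A. Soloviev, Set-theoretical solutions to the quantum Yang--Baxter equation, \emph{Duke Math. J.} 100 (1999).
\bibitem{FS} D. Ferri and A. Sciandra, Matched pairs and Yetter--Drinfeld braces, arXiv:2406.10009.
\bibitem{GR} R. González Rodríguez and B. Ramos Pérez, Opposite brace triples, Hopf braces and matched pairs of Hopf algebras, arXiv:2605.07497.
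\bibitem{GV} L. Guarnieri and L. Vendramin, Skew braces and the Yang--Baxter equation, \emph{Math. Comp.} 86 (2017).
\bibitem{GGV} J.\,A. Guccione, J.\,J. Guccione and C. Valqui, Set-theoretic type solutions of the braid equation, \emph{J. Algebra} 644 (2024).
\bibitem{Let} T. Letourmy, Homology and modules of Yetter--Drinfeld braces, arXiv:2612.05564.
\bibitem{Li} Y. Li, Matched pairs and Yang--Baxter operators, arXiv:2501.11975.
\bibitem{LYZ} J.-H. Lu, M. Yan and Y.-C. Zhu, On the set-theoretical Yang--Baxter equation, \emph{Duke Math. J.} 104 (2000).
\bibitem{Majid} S. Majid, \emph{Foundations of Quantum Group Theory}, Cambridge University Press, 1995.
\bibitem{MPP} M. Müller, H.\,M. Peña Pollastri and J. Plavnik, On bicrossed product of fusion categories and exact factorizations, arXiv:2405.10207.
\bibitem{Radford} D.\,E. Radford, Pointed Hopf algebras are free over Hopf subalgebras, \emph{J. Algebra} 45 (1977).
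\bibitem{Rump} W. Rump, Braces, radical rings, and the quantum Yang--Baxter equation, \emph{J. Algebra} 307 (2007).
\bibitem{Schauenburg} P. Schauenburg, Faithful flatness over Hopf subalgebras: counterexamples, in \emph{Interactions between Ring Theory and Representations of Algebras}, Dekker, 2000.
\bibitem{Schneider} H.-J. Schneider, Normal basis and transitivity of crossed products for Hopf algebras, \emph{J. Algebra} 152 (1992).
\bibitem{SV} A. Smoktunowicz and L. Vendramin, On skew braces (with an appendix by N. Byott and L. Vendramin), \emph{J. Comb. Algebra} 2 (2018).
\bibitem{Takeuchi} M. Takeuchi, Relative Hopf modules---equivalences and freeness criteria, \emph{J. Algebra} 60 (1979).
\bibitem{XL} Y. Xiao and Y. Li, Matched pairs of actions on the Kac--Paljutkin algebra $H_8$, arXiv:2501.13747.
\end{thebibliography}
\end{document}
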